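# A one-page proof of Tao's embedding theorem for the Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao proved that a quadratic ODE $\dot y=B(y,y)$ on $\mathbb R^n$ embeds linearly into the incompressible Euler equations on some closed Riemannian manifold if and only if it conserves a positive definite quadratic form. We give a short direct proof. We write down a left-invariant metric on $SO(n+1)$ and verify the Euler equations by computing one matrix commutator. The resulting flows have zero pressure.

## 1. The theorem

A *closed* manifold is smooth, compact, connected, oriented and without boundary. The Euler equations on a closed Riemannian manifold $(M,g)$ are
$$
\partial_tu+\nabla_uu=-\operatorname{grad}p,\qquad \operatorname{div}u=0,
$$
where $\nabla$ is the Levi-Civita connection.

Let $B:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ be symmetric and bilinear. Following Tao [7], we say that $B$ *embeds* into the Euler equations on $(M,g)$ if there are an injective linear map $U:\mathbb R^n\to\Gamma(TM)$ and a map $P:\mathbb R^n\to C^\infty(M)$ such that $(U(y(t)),P(y(t)))$ solves the Euler equations whenever $\dot y=B(y,y)$. The ODE has a local solution through every point, so this is equivalent to
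$$
U(B(y,y))+\nabla_{U(y)}U(y)=-\operatorname{grad}P(y),\qquad \operatorname{div}U(y)=0
\tag{1}
$$
for all $y\in\mathbb R^n$.

**Theorem.** *For a symmetric bilinear map $B:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$, the following are equivalent.*

*(i) $B$ embeds into the Euler equations on some closed Riemannian manifold.*

*(ii) There is a positive definite inner product on $\mathbb R^n$ such that $\langle B(y,y),y\rangle=0$ for all $y$.*

*(iii) $B$ embeds into the Euler equations of a left-invariant metric on $SO(n+1)$, with every $U(y)$ left-invariant and with $P=0$.*

### Previous work

The equivalence of (i) and (ii) is Tao's theorem [7, Theorem 1.1]. He proves the hard direction, (ii)⇒(i), by four successive reductions to an overdetermined system of transport equations, which he then solves on $SO(n)$. The resulting manifold is $SO(n)\times\mathbb T^{n+1}$. This is the only earlier proof I know. Later work on chaotic and Turing complete Euler flows [3, 8] relies on it; see also the survey [4]. Torres de Lizaur [8] quotes the theorem with the manifold $SO(n)\times\mathbb T^n$ and writes out Tao's vector fields.

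### What is new

The contribution is statement (iii) and its direct proof, which uses none of the four reductions and no transport equations. On left-invariant fields, $\dot X=-\nabla_XX$ is Arnold's equation for a generalized rigid body [1]. So (iii) says that *every energy-conserving quadratic ODE on $\mathbb R^n$ is the restriction of a generalized rigid body on $SO(n+1)$ to an invariant linear subspace.*

Several ingredients are known, and each one that is needed is proved below.

- The energy argument for (i)⇒(ii) and the skew matrix $S(y)$ are Tao's [7, §1 and Lemma 6.1]. So is the idea of using invariant fields on an orthogonal group. A remark of Diez, recorded in [7], adapts Tao's last step to the case where $B$ is itself the Euler equation of a compact Lie group.
- The formula for $\nabla_XX$ and the vanishing of $\operatorname{div}X$ for invariant fields are classical; see [1, 6] and [2, §3.1].
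- Our metrics belong to the family of Hess–Appel'rot systems studied by Jovanović [5, §4], with gravity set to zero. Our invariant subspace is given by his invariant relation. To my knowledge, it had not been observed that this family realizes every $B$ satisfying (ii).

## 2. Proof

The implication (iii)⇒(i) is trivial.

### (i)⇒(ii)

Take the inner product of the first equation in (1) with $u=U(y)$. Since $\operatorname{div}u=0$,
$$
g\big(U(B(y,y)),U(y)\big)=-\operatorname{div}\Big(\big(P(y)+\tfrac12g(u,u)\big)\,u\Big).
$$
Integrating over $M$ gives (ii) for $\langle y,z\rangle=\int_M g(U(y),U(z))\,d\mathrm{vol}_g$. This form is positive definite because $U$ is injective.

### (ii)⇒(iii)

Choose linear coordinates in which the inner product is the dot product. Regard $\mathbb R^n$ as the hyperplane $e^\perp\subset\mathbb R^{n+1}$, where $e$ is the last basis vector.

**The velocity.** Let $B_y$ be the matrix of $z\mapsto B(y,z)$. The gradient of the identity $y\cdot B(y,y)=0$ reads $B(y,y)+2B_y^{\mathsf T}y=0$. Hence the skew matrix $S(y)=\frac23(B_y-B_y^{\mathsf T})$ satisfies $S(y)y=B(y,y)$. Define the linear map
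$$
U(y)=\begin{pmatrix}-S(y)&y\\-y^{\mathsf T}&0\end{pmatrix}\in\mathfrak{so}(n+1).
$$
Then
$$
U(y)e=y,\qquad U(y)y=-B(y,y)-|y|^2e.
\tag{2}
$$
In particular, $U$ is injective.

**The metric.** For $Z\in\mathfrak{so}(n+1)$ we have $Ze\in e^\perp=\mathbb R^n$. Write $\|Z\|^2=\frac12\operatorname{tr}(Z^{\mathsf T}Z)$ and set
$$
g(Z,Z)=|Ze|^2+\|Z-U(Ze)\|^2.
\tag{3}
$$
If both terms vanish, then $Z=U(0)=0$. So $g$ is positive definite. The linear map $Z\mapsto Z-U(Ze)$ vanishes on every $U(y)$, so polarizing (3) gives
$$
g(U(y),Z)=y\cdot Ze.
\tag{4}
$$

Extend $g$ to a left-invariant metric on $SO(n+1)$, and identify each $Z\in\mathfrak{so}(n+1)$ with the left-invariant vector field $Q\mapsto QZ$. These fields span every tangent space, their inner products are constant, and their Lie bracket is the matrix commutator.

**The Euler equations.** Let $X=U(y)$. The function $\operatorname{div}X$ is left-invariant, hence constant. Its integral is zero, so $\operatorname{div}X=0$.

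Let $Z\in\mathfrak{so}(n+1)$. Since $g(X,Z)$ and $g(X,X)$ are constant, we have $g(\nabla_XX,Z)=-g(X,\nabla_XZ)$ and $g(X,\nabla_ZX)=0$. Therefore
$$
\begin{aligned}
g(\nabla_XX,Z)&=g(X,[Z,X])\\
&=y\cdot(ZX-XZ)e &&\text{by (4)}\\
&=y\cdot Zy+Xy\cdot Ze &&\text{as $Xe=y$ and $X$ is skew}\\
&=-B(y,y)\cdot Ze &&\text{by (2), as $Z$ is skew}\\
&=-g\big(U(B(y,y)),Z\big) &&\text{by (4).}
\end{aligned}
\tag{5}
$$
Thus $U(B(y,y))+\nabla_{U(y)}U(y)=0$, and (1) holds with $P=0$. ∎

## 3. Comparison with the original proof

The saving comes from homogeneity. Because the metric and the velocity are both left-invariant, the whole construction takes place in one finite-dimensional vector space.

| Step in [7] | In this proof |
|---|---|
| §2: covelocity, vorticity and modified pressure | Not needed. We verify (1) directly, with $P=0$. |
| §3: an auxiliary volume form, and a warped circle factor to match it with the metric | Not needed. Invariant fields are automatically divergence-free. |
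| §4: a metric built from a splitting of the tangent bundle, a compactness argument and a large constant | Replaced by formula (3). |
| §5 and §6: a torus extension, the transport system and its exact solution | Replaced by computation (5). |
| Lemma 6.1: the skew matrix $S(y)$ | Kept, and proved in two sentences. |

## 4. Remarks

Nothing in this section is needed for the theorem.

**Why the construction works.** A fluid particle satisfies $\dot Q=QU(y(t))$. By (2), its projection $x=Qe$ to the unit sphere satisfies
$$
\dot x=Qy,\qquad \ddot x=Q\big(\dot y-B(y,y)\big)-|\dot x|^2x.
$$
So $y$ solves the ODE exactly when $x$ is a geodesic of the round sphere. The coordinates of $y$ are the components of the velocity of this geodesic in the moving frame $Q$. All the complexity of the ODE lies in the rotation of that frame.

**Tao's manifold also works.** Replace $SO(n+1)$ by the group of Euclidean motions
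$$
\begin{pmatrix}R&x\\0&1\end{pmatrix},\qquad R\in SO(n),\quad x\in\mathbb R^n,
$$
and replace the last row of $U(y)$ by zero. Then $U(y)e=y$ and $U(y)y=-B(y,y)$. Every element of the new Lie algebra maps $\mathbb R^{n+1}$ into $\mathbb R^n$ and is skew on $\mathbb R^n$. This is all that (3)–(5) require.

The left-invariant metric and fields descend to the quotient by the left action of the integer translations, which is $SO(n)\times\mathbb T^n$. This quotient is closed, so the constant divergences again vanish. We obtain a pressureless embedding on the manifold named in [8]. Taking the product with a flat circle gives one on the manifold of [7].

**The metric can be nearly bi-invariant.** For $\varepsilon>0$, let $U_\varepsilon$ and $g_\varepsilon$ be the objects constructed from $\varepsilon B$. Dividing (1) for $\varepsilon B$ by $\varepsilon^2$ shows that $\varepsilon^{-1}U_\varepsilon$ embeds $B$ itself into the Euler equations of $g_\varepsilon$. As $\varepsilon\to0$, the form (3) tends to $\|Z\|^2$. So the metric in (iii) can be chosen arbitrarily $C^\infty$-close to the standard bi-invariant metric.

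**A three-dimensional example.** For Tao's "pump gate" $\dot y_1=-\alpha y_1y_2$, $\dot y_2=\alpha y_1^2$, the construction gives
$$
U(y)=\begin{pmatrix}0&\alpha y_1&y_1\\-\alpha y_1&0&y_2\\-y_1&-y_2&0\end{pmatrix},
\qquad
g(Z,Z)=Z_{13}^2+Z_{23}^2+(Z_{12}-\alpha Z_{13})^2.
$$
This realizes the gate on the three-manifold $SO(3)$, whereas [7] uses $\mathbb T^4$.
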